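\documentclass{amsart}

\usepackage{amssymb,amsmath,amsthm}
\usepackage[T1]{fontenc}
\usepackage{enumerate}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{main}{Theorem}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\theoremstyle{definition}
\newtheorem*{nota}{Notation}
\newtheorem{cont}[theo]{Context}
\newtheorem{ex}[theo]{Example}

\newcommand{\mf}{\mathbf}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Oc}{\mathcal{O}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\Fc}{\mathcal{F}}
\newcommand{\Chow}{\mathbf{Chow}}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\divd}{div}

\title[The Chebotarev-type density theorem for divisors]{A short proof of the Chebotarev-type density theorem for divisors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

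\begin{abstract}
Consider a finite branched Galois cover of normal projective geometrically integral varieties of dimension $d\geq 2$ over a perfect field. Holschbach proved that the divisors whose geometric decomposition group is conjugate to a given subgroup of index $n$ have density $n^{1-d}$, the density being a limit of ratios of dimensions. We deduce this from the theorems of B\'ezout and Bertini and the existence of Chow varieties. The hypothesis on resolution of singularities made in the original theorem is not needed.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let a finite group $G$ act faithfully on a normal, geometrically integral projective variety $Z$ over a perfect field $k$, and let $g\colon Z\to X=Z/G$ be the resulting branched Galois cover. The stabilizers of the points of $Z$ above a point of $X$ form a conjugacy class of subgroups of $G$, the \emph{decomposition class} of that point. For closed points over a finite field, the frequency of each class is governed by the density theorem of Chebotarev and Serre (\cite{Ser65}). Holschbach (\cite{Hol08}, \cite{Hol10}) found a counterpart for points of codimension one, in which the counting of points is replaced by the computation of dimensions.

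His theorem concerns two functors on field extensions $K|k$, attached to a Cartier divisor $D$ on $X$ and a conjugacy class $\Cc$ of subgroups of $G$:
\begin{align*}
P_D(K)&=\{W\in |D_K| \ : \ W \text{ is geometrically integral}\},\\
D^\Cc_D(K)&=\{W\in P_D(K) \ : \ W_{\bar K} \text{ is unramified in $Z_{\bar K}$, with decomposition class } \Cc\}.
\end{align*}
Write $(G:\Cc)$ for the common index of the members of $\Cc$. We prove the following.

\begin{main}[\textbf{\ref{dens}}]\label{main1}
Let $g\colon Z\to X$ be as above, with $d=\dim X\geq 2$. For every Cartier divisor $D$ on $X$, the functor $P_D$ is represented by an open subscheme $\mf P_D$ of a projective space, and $D^\Cc_D$ by a reduced subscheme $\mf D^\Cc_D$ of $\mf P_D$. Every ample Cartier divisor $D_0$ on $X$ satisfies
\[\limsup_{m\to\infty}\frac{\dim \mf D^\Cc_{mD_0}}{\dim \mf P_{mD_0}}=\frac{1}{(G:\Cc)^{d-1}}.\]
The upper limit is a limit if $D_0$ is linearly equivalent to the push-forward of a divisor on $Z$, and in particular after $D_0$ is replaced by $\#G\cdot D_0$.
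\end{main}

This is \cite[Theorem 1]{Hol10} without the assumption, made there, that $Z$ has a $G$-equivariant resolution of singularities. The original proof works with Picard schemes and schemes of divisors on such a resolution. Its hard part is the upper bound for $\dim\mf D^\Cc_{mD_0}$. This rests on an estimate for invariant sections that is uniform over a cone in the N\'eron--Severi space, and uses the theory of volumes, Fujita approximation, the Hodge index inequalities and a theorem of Symonds on group actions on graded rings.

We replace all of this by the following argument. Let $H\in\Cc$ and embed $Y=Z/H$ in a projective space, with degree $a$. A divisor in $\mf D^\Cc_D$ is the image of a Weil divisor on $Y$ of known degree $e$, so it suffices to bound the dimension of the family of all effective divisors of degree $e$ on $Y$. If that dimension is $t$, then any $t$ points of $Y$ lie on a member of the family. Now take $\lfloor e/a\rfloor+d$ general hyperplanes, and consider the points of $Y$ lying on $d$ of them. By B\'ezout's theorem, no divisor of degree $e$ contains all these points. Hence
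\begin{equation}\label{eqintro}
t<a\binom{\lfloor e/a\rfloor+d}{d},
\end{equation}
and the right-hand side has exactly the leading term that Theorem \ref{main1} requires.

Several of these ideas occur in earlier work. Lehmann studies the growth of the dimension of Chow varieties in \cite{Leh17}. In \cite[Section 4]{Leh16} he shows, by specializing points into hyperplane sections, that a divisor of degree less than $sa$ can be made to pass through fewer than $s^da$ general points. That bound is asymptotically $d!$ times the one in \eqref{eqintro}, so it would not give the density. For the sections of a single sheaf of rank one, a bound of the same kind as \eqref{eqintro} is Matsusaka's $Q$-estimate (see \cite{LM75}). For $Y=\PP^d$, our point sets are the interpolation lattices of Chung and Yao (\cite{CY77}), also known as star configurations (\cite{GHM13}), and the fact that they lie on no hypersurface of degree $e$ is classical. Finally, two ideas are taken from \cite{Hol10}: $\mf D^\Cc_D$ is constructed as a difference of closed loci of split divisors, and it is bounded from below by pushing forward a linear system on $Y$. No result of that paper is used.

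\vspace{.3cm}

\paragraph{\textbf{Structure of this paper.}} Section \ref{secpf} expresses decomposition classes in terms of degrees and states the classical results we rely on. In Section \ref{secmt} we give a more precise form of Theorem \ref{main1} and construct $\mf P_D$ and $\mf D^\Cc_D$. Inequality \eqref{eqintro} is proved in Section \ref{secchow}, and the density is computed in Section \ref{secasy}.

\begin{nota}
Varieties are integral. Unless it is called Cartier, a divisor is a Weil divisor, that is, a cycle of codimension one. On a normal variety we identify a Cartier divisor with its cycle. The function field of $X$ is $K(X)$, and its divisor class group is $\Cl(X)$. For a Cartier divisor $D$ on $X$, let $\mf L_D$ be the projective space of lines in $H^0(X,\Oc_X(D))$, so that $\mf L_D(K)=|D_K|$ for every field $K|k$. The empty scheme has dimension $-1$.
\end{nota}

\section{Push-forward and Degree}\label{secpf}

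\subsection{Degrees of divisors in a cover}

\begin{cont}\label{context}
Let $g\colon Z\to X$ and $\Cc$ be as in Theorem \ref{main1}. Let $B\subsetneq X$ be the closed set over which $g$ is not \'etale; a prime divisor on $X$ is \emph{unramified} if it is not contained in $B$. Fix $H\in\Cc$, put $n=(G:H)$ and $Y=Z/H$, and factor $g$ as
\[Z\xrightarrow{\ h\ }Y\xrightarrow{\ f\ }X.\]
Since $k$ is perfect, these varieties stay normal under any extension of $k$.

Choose a Cartier divisor $A$ on $X$ whose pull-back to $Z/H'$ is very ample for every subgroup $H'\subseteq G$. Any large multiple of an ample divisor will do. Degrees on $Z/H'$ refer to the projective embedding given by this pull-back.
\end{cont}

The push-forward of a prime divisor $E$ on $Y$ is $f_*E=[K(E):K(f(E))]\,f(E)$. If $\Nm$ is the norm of $K(Y)|K(X)$, then $f_*\divd(u)=\divd(\Nm u)$ for $u\in K(Y)^\times$ (\cite[Proposition 1.4]{Ful98}), and $f_*f^*D=nD$ for a Cartier divisor $D$ on $X$. The projection formula gives $(f^*D)^d=nD^d$ and $\deg f_*E=\deg E$.

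\begin{lemma}\label{split}
Assume that $k$ is algebraically closed, and let $W$ be an unramified prime divisor on $X$. Every prime divisor $E\subseteq f^{-1}(W)$ has $\deg E\geq\deg W$, with equality if and only if $f_*E=W$. Equality holds for some $E$ if and only if $H$ contains a member of the decomposition class of $W$.
\end{lemma}

\begin{proof}
The divisors $E$ in question are the images $h(F)$ of the prime divisors $F$ on $Z$ above $W$. Let $G_F$ be the stabilizer of $F$. As $W$ is unramified, $K(F)$ is Galois over $K(W)$ with group $G_F$, and over $K(E)$ with group $G_F\cap H$ (\cite[I, \S7]{Ser79}). Hence
\begin{equation}\label{eqpush}
f_*E=(G_F:G_F\cap H)\,W,
\end{equation}
and the lemma follows by taking degrees.
\end{proof}

\subsection{Classical results}

Besides the usual theorems on fibre dimension, we use four facts, all valid in any characteristic.

\begin{enumerate}[(I)]
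\item \emph{Chow varieties} (\cite{CvdW37}; see also \cite[I.3]{Kol96}). Let $Y\subseteq\PP^N_k$ be a geometrically integral closed subvariety and $e\geq1$. There are a projective $k$-scheme $\Chow_e(Y)$ and a closed subset $I\subseteq\Chow_e(Y)\times Y$ with the following property. For every algebraically closed field $K|k$, the $K$-points of $\Chow_e(Y)$ correspond bijectively to the effective divisors $E$ of degree $e$ on $Y_K$, and the fibre of $I$ over $E$ is $\Supp E$.

\item \emph{Bertini's theorem} (\cite[Th\'eor\`eme 6.3]{Jou83}). Let $U$ be a variety over an algebraically closed field, $\varphi\colon U\to\PP^N$ a morphism with finite fibres, and $L$ a general hyperplane. Then $\varphi^{-1}(L)$ is irreducible if $\dim U\geq2$, and it is reduced if $\varphi$ is an immersion.

\item \emph{B\'ezout's inequality} (\cite[Example 8.4.2]{Ful98}). Let $E$ be an effective cycle of pure dimension in $\PP^N$ and $\Lambda$ a linear subspace. The degrees of the irreducible components of $\Lambda\cap\Supp E$ add up to at most $\deg E$.

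\item \emph{Asymptotic Riemann--Roch} (\cite[VI.2]{Kol96}). For a coherent sheaf $\Fc$ of rank one and an ample Cartier divisor $M$ on a projective variety of dimension $d$, one has $h^0(\Fc(qM))=M^d\,q^d/d!+O(q^{d-1})$ as $q\to\infty$.
\end{enumerate}

\section{The Main Theorem}\label{secmt}

We will prove Theorem \ref{main1} in the following form, which also determines when the limit exists.

\begin{theo}\label{dens}
In Context \ref{context}, the following holds.
\begin{enumerate}[(a)]
\item For every Cartier divisor $D$ on $X$, the functors $P_D$ and $D_D^\Cc$ are represented by an open subscheme $\mf P_D\subseteq\mf L_D$ and a reduced locally closed subscheme $\mf D^\Cc_D\subseteq\mf P_D$.
\item Let $D_0$ be an ample Cartier divisor on $X$, and let $\ell$ be its order in the cokernel of $f_*\colon\Cl(Y_{\bar k})\to\Cl(X_{\bar k})$. Then $\ell$ divides $n$, and $\mf D^\Cc_{mD_0}$ is empty unless $\ell$ divides $m$. As $m\to\infty$ through multiples of $\ell$,
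\[\frac{\dim \mf D^\Cc_{mD_0}}{\dim \mf P_{mD_0}}=\frac1{n^{d-1}}+O\Bigl(\frac1m\Bigr).\]
\end{enumerate}
\end{theo}

Theorem \ref{main1} follows: if $D_0\sim g_*F=f_*(h_*F)$, then $\ell=1$, and $\#G\cdot D_0=g_*g^*D_0$ always has this form. The rest of this section proves (a).

\subsection{Existence of $\mf P_D$}

Both schemes are cut out by conditions of one kind.

\begin{lemma}\label{closed}
For every subgroup $H\subseteq G$ and every integer $c$, there is a closed subset $\Sigma^H_c\subseteq\mf L_D$ whose geometric points are the divisors $W$ such that the preimage of $\Supp W$ in $Z/H$ contains a prime divisor of degree at most $c$.
\end{lemma}

\begin{proof}
Write $f\colon Y=Z/H\to X$ as before. The condition on $W$ says that
\begin{equation}\label{eqcommon}
\dim\bigl(\Supp E\cap f^{-1}(\Supp W)\bigr)\geq d-1
\end{equation}
for some effective divisor $E$ of degree $e$ with $1\leq e\leq c$. For fixed $e$, the intersections in \eqref{eqcommon} are the fibres of a closed subset of $\mf L_D\times\Chow_e(Y)\times Y$ over the first two factors. Fibre dimension is upper semicontinuous for proper maps (\cite[13.1.5]{Gro66}), so the pairs $(W,E)$ satisfying \eqref{eqcommon} form a closed subset
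\[\Gamma_e\subseteq\mf L_D\times\Chow_e(Y).\]
Its image in $\mf L_D$ is closed because $\Chow_e(Y)$ is projective. Let $\Sigma^H_c$ be the union of these images for $1\leq e\leq c$.
\end{proof}

Put $e=\deg D$. If $e\leq0$, both functors are empty, so let $e\geq1$. An effective Cartier divisor on a normal variety has no embedded components. It is therefore an integral scheme exactly when its cycle is prime. An effective cycle of degree $e$ is prime exactly when it has no component of smaller degree. Thus $P_D$ is represented by
\[\mf P_D=\mf L_D\setminus\Sigma^G_{e-1}.\]
Here and below we use that a $K$-point of $\mf L_D$ lies in a given subscheme if and only if the associated $\bar K$-point does.

\subsection{Existence of $\mf D^\Cc_D$}

The unramified members $W$ of $\mf P_D$ are those with $\dim(W\cap B)<d-1$. By semicontinuity, they form an open subset $\mf P'_D$. By Lemma \ref{split}, a geometric point of $\mf P'_D$ lies in $\Sigma_e^{H'}$ if and only if the subgroup $H'$ contains a member of its decomposition class. That class equals $\Cc$ precisely when this happens for $H$ but for no proper subgroup of $H$. Hence $D^\Cc_D$ is represented by the locally closed set
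\[\mf D^\Cc_D=\bigl(\mf P'_D\cap\Sigma^H_e\bigr)\setminus\bigcup_{H'\subsetneq H}\Sigma^{H'}_e\]
with its reduced structure. This proves Theorem \ref{dens}(a).

\section{Dimension of Chow varieties}\label{secchow}

In this section, $k$ is algebraically closed, $Y\subseteq\PP^N$ is any closed subvariety of dimension $d\geq1$ and degree $a$, and $e$ is a positive integer. All points are closed points.

\begin{lemma}\label{point}
Let $T\subseteq\Chow_e(Y)$ be closed of dimension $t\geq1$, and let $y\in Y$. Then the closed subset $\{E\in T: y\in\Supp E\}$ has dimension at least $t-1$.
\end{lemma}

\begin{proof}
We may take $T$ irreducible. Let $I_T\subseteq T\times Y$ be the incidence set, and let $I'$ be the union of its components of dimension at least $t+d-1$. The image $Y'$ of $I'$ in $Y$ is closed, as $T$ is projective. The remaining components of $I_T$ meet the fibre over a general $E\in T$ in dimension at most $d-2$. Since $\Supp E$ has pure dimension $d-1$, it follows that $\Supp E\subseteq Y'$ for general $E$, hence for infinitely many $E$. A proper closed subset of $Y$ supports only finitely many effective divisors of degree $e$, so $Y'=Y$. Thus some component of $I'$ maps onto $Y$, and its fibre over $y$ has dimension at least $(t+d-1)-d=t-1$.
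\end{proof}

\begin{lemma}\label{star}
Put $r=\lfloor e/a\rfloor+d$. There is a set $S$ of $a\binom rd$ points of $Y$ that is not contained in the support of any effective divisor of degree $e$.
\end{lemma}

\begin{proof}
Choose hyperplanes $L_1,\dots,L_r$ in turn, each general with respect to the earlier ones. For $J\subseteq\{1,\dots,r\}$, put $\Lambda_J=\bigcap_{j\in J}L_j$ and $Y_J=Y\cap\Lambda_J$. By Bertini's theorem, $Y_J$ is a variety of dimension $d-\#J$ and degree $a$ if $\#J<d$; it consists of $a$ distinct points if $\#J=d$; and it is empty if $\#J>d$. Let
\[S=\bigcup_{\#J=d}Y_J.\]

Let $E$ be an effective divisor with $S\subseteq\Supp E$. Choose a maximal $J$ with $Y_J\not\subseteq\Supp E$, which is possible since $Y_\emptyset=Y$. Then $\#J\leq d-1$, so $Y_J$ is irreducible and $\Lambda_J\cap\Supp E$ has dimension at most $d-\#J-1$. By maximality, this intersection contains $Y_{J\cup\{j\}}$ for each of the $r-\#J$ indices $j\notin J$. These sets have pure dimension $d-\#J-1$ and degree $a$, and no two of them share a component. B\'ezout's inequality now gives
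\[\deg E\geq(r-\#J)\,a\geq(\lfloor e/a\rfloor+1)\,a>e.\qedhere\]
\end{proof}

\begin{prop}\label{chowdim}
We have $\displaystyle\dim\Chow_e(Y)<a\binom{\lfloor e/a\rfloor+d}{d}$.
\end{prop}

\begin{proof}
Otherwise Lemma \ref{point}, applied once for each point of $S$, would produce an effective divisor of degree $e$ through $S$.
\end{proof}

\section{Asymptotics of the density}\label{secasy}

We return to Context \ref{context} and fix an ample Cartier divisor $D_0$ on $X$. The dimensions of $\mf P_D$ and $\mf D^\Cc_D$ do not change when $k$ is replaced by $\bar k$, so we assume that $k$ is algebraically closed.

\subsection{The upper bound}

\begin{lemma}\label{upper}
As $m\to\infty$, we have
\[\dim\mf D^\Cc_{mD_0}\leq\frac{D_0^d}{n^{d-1}}\,\frac{m^d}{d!}+O(m^{d-1}).\]
\end{lemma}

\begin{proof}
Take $A=sD_0$ for a fixed large $s$. Then $Y$ has degree $a=ns^dD_0^d$ and $D=mD_0$ has degree $e=ms^{d-1}D_0^d$, so that $e/a=m/(ns)$.

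Let $\Gamma$ be the part over $\mf D^\Cc_D$ of the set $\Gamma_e$ from the proof of Lemma \ref{closed}. By Lemma \ref{split}, $\Gamma$ maps onto $\mf D^\Cc_D$. If $(W,E)\in\Gamma$, then some component of $E$ lies in $f^{-1}(W)$. By the same lemma this component has degree at least $e$, so it equals $E$, and $W=f(E)$. Hence $\Gamma\to\Chow_e(Y)$ is injective, and Proposition \ref{chowdim} yields
\[\dim\mf D^\Cc_{mD_0}\leq\dim\Gamma<ns^dD_0^d\binom{\lfloor m/(ns)\rfloor+d}{d}
=\frac{D_0^d}{n^{d-1}}\,\frac{m^d}{d!}+O(m^{d-1}).\qedhere\]
\end{proof}

\subsection{The lower bound}

We push forward a linear system on $Y$. One assigned base point forces the decomposition group of its general member to be exactly $H$.

\begin{lemma}\label{lower}
Let $E_0$ be a divisor on $Y$ with $f_*E_0\sim bD_0$ for an integer $b$. For $m=b+qn$ and $q\to\infty$, we have
\[\dim\mf D^\Cc_{mD_0}\geq\frac{D_0^d}{n^{d-1}}\,\frac{m^d}{d!}+O(m^{d-1}).\]
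\end{lemma}

\begin{proof}
Pick a smooth closed point $x\in X\setminus B$ and a point $z\in Z$ above it, and put $y=h(z)$. Then $G$ acts freely on $g^{-1}(x)=Gz$, and $Y$ is smooth along $f^{-1}(x)$. Let $U$ be the smooth locus of $Y$ with $y$ removed. Since $Y$ is normal and $d\geq2$, the complements of $U$ in $Y$ and of $h^{-1}(U)$ in $Z$ have codimension at least two.

Put $M=f^*D_0$, and let $\Fc\subset\Oc_Y(E_0)$ be the subsheaf of sections vanishing at $y$. It is coherent, and invertible on $U$. The nonzero elements of $V=H^0(Y,\Fc(qM))$ are the functions $u\in K(Y)^\times$ for which
\[E_u=\divd(u)+E_0+qM\]
is effective and passes through $y$. By asymptotic Riemann--Roch,
\begin{equation}\label{eqV}
\dim V=nD_0^d\,\frac{q^d}{d!}+O(q^{d-1})=\frac{D_0^d}{n^{d-1}}\,\frac{m^d}{d!}+O(m^{d-1}).
\end{equation}

We have $f_*E_u=\divd(\Nm u)+D$ with $D=f_*(E_0+qM)\sim mD_0$. So the norm maps $V$ to $H^0(X,\Oc_X(D))$. Being a determinant, it is a homogeneous polynomial map of degree $n$, and it vanishes only at $0$. Thus $u\mapsto f_*E_u$ defines a morphism $\nu$ from the space $\PP(V)$ of lines in $V$ to $\mf L_{mD_0}$. The fibres of $\nu$ are finite, because only finitely many effective divisors have a given push-forward. By \eqref{eqV}, it remains to show that $f_*E_u\in\mf D^\Cc_{mD_0}$ for large $q$ and general $u$.

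For large $q$, the sheaf $\Fc(qM)$ is the tensor product of a globally generated sheaf and a very ample line bundle. Hence $V$ has no base point on $U$ and defines an immersion $\varphi$ of $U$ into a projective space. For general $u$, the divisor $E_u$ therefore meets $f^{-1}(x)$ only in $y$. Moreover, Bertini's theorem for $\varphi$ and $\varphi\circ h$ shows that $E_u\cap U$ is reduced and that $h^{-1}(E_u\cap U)$ is irreducible. Since every prime divisor on $Y$ meets $U$, and every prime divisor on $Z$ meets $h^{-1}(U)$, the divisor $E_u$ is prime and there is only one prime divisor $F$ on $Z$ above it.

In particular $F$ is $H$-stable, so $F=h^{-1}(E_u)$ as sets, and $F\cap Gz=h^{-1}(y)=Hz$. Any $\sigma\in G$ with $\sigma F=F$ thus has $\sigma z\in Hz$, that is, $\sigma\in H$. This shows $G_F=H$. The prime divisor $W=g(F)$ contains $x\notin B$, so it is unramified, and its decomposition class is $\Cc$. Finally, $f_*E_u=W$ by \eqref{eqpush}.
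\end{proof}

\begin{proof}[Proof of Theorem \ref{dens}(b)]
Since $nD_0=f_*f^*D_0$, the order $\ell$ divides $n$. By Lemma \ref{split}, every member of $\mf D^\Cc_{mD_0}$ is a push-forward from $Y$, so this scheme is empty unless $\ell$ divides $m$. Lemma \ref{lower} applies to each of $b=0,\ell,\dots,n-\ell$. Together with Lemma \ref{upper}, it gives
\[\dim\mf D^\Cc_{mD_0}=\frac{D_0^d}{n^{d-1}}\,\frac{m^d}{d!}+O(m^{d-1})\]
for multiples $m$ of $\ell$. For large $m$, the divisor $mD_0$ is very ample, so the open subset $\mf P_{mD_0}$ of $\mf L_{mD_0}$ is nonempty by Bertini's theorem. Therefore
\[\dim\mf P_{mD_0}=h^0(\Oc_X(mD_0))-1=D_0^d\,\frac{m^d}{d!}+O(m^{d-1}).\]
Dividing the two estimates completes the proof.
\end{proof}

\begin{ex}
The case $\ell>1$ does occur. In characteristic different from $2$, let $g\colon Z\to\PP^3$ be the projection of a smooth quadric $Z\subset\PP^4$ from a point outside it, let $H$ be trivial, and let $D_0$ be a plane. The group $\Cl(Z)$ is generated by $g^*D_0$, so $\ell=2$. No surface of odd degree splits in $Z$, whereas the ratio in Theorem \ref{dens} tends to $1/4$ along even degrees.
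\end{ex}

\end{document}
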